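# Stanley sequences of every rational growth exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every rational $\nu\in(1,2]$ we construct a Stanley sequence with $a_n=\Theta(n^\nu)$, and its initial segment may be prescribed. This disproves the conjectured dichotomy between growth $n^{\log_2 3}$ and growth $n^2/\log n$. It also shows that the bound $a_n=O(n^2)$ is sharp. The same tools prove Rolnick's conjecture that every finite 3-free set has a completion.

## 1. Introduction

A set of integers is *3-free* if it contains no nonconstant three-term arithmetic progression. A finite 3-free set $A\subset\mathbb N_0$ generates the *Stanley sequence* $S(A)=(a_n)$: one repeatedly appends the least larger integer that keeps the set 3-free. As usual, we normalize so that $a_0=0$.

### Previous results

Following Odlyzko and Stanley [9], Rolnick [10, Conjecture 1.1] conjectured that every Stanley sequence has order of growth either $n^{\log_2 3}$ or $n^2/\log n$. He called a sequence *independent* if, for some constant $\lambda$ and all large $k$,
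$$a_{2^k+i}=a_{2^k}+a_i\quad(0\le i<2^k),\qquad a_{2^k}=2a_{2^k-1}-\lambda+1 .$$
He introduced the larger class of *regular* sequences, constructed several families of them, and proved that they have order $n^{\log_2 3}$.

Later work constructed independent sequences with prescribed scaling factor [11] or prescribed $\lambda$ [8], and introduced the modular and pseudomodular sequences [7]. All of these have order $n^{\log_2 3}$. To our knowledge, no Stanley sequence has been proved to grow at any other rate. Sothanaphan [13] gave numerical evidence against the rate $n^2/\log n$ for $S(0,4)$.

The best general upper bound is $a_n\le(\frac12+o(1))n^2$, due to Gerver–Ramsey [4] and Moy [6]; see [12] for its current status. The underlying counting argument is known to be sharp up to a constant if 3-freeness is dropped [5], and in cyclic groups [2]. In the other direction, Erdős et al. [3, Problem 2] asked whether always $a_n\gg n^{1+\varepsilon}$ for some $\varepsilon>0$.

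Rolnick [10, Conjecture 5.1] also conjectured that every finite 3-free set has a *completion*, meaning that it is an initial segment of a regular Stanley sequence. Moy and Rolnick [7] proved this for sets $\{0<a_1<\dots<a_r\}$ in which $a_1+a_2>a_r$ and the $a_i$ have distinct 3-adic valuations.

### New results

Let $F\subset\mathbb N_0$ be any finite 3-free set containing $0$.

**Theorem 1.** *For every rational $\nu\in(1,2]$ there is a Stanley sequence that begins with $F$ and satisfies $a_n=\Theta(n^\nu)$.*

**Theorem 2.** *There is an independent Stanley sequence that begins with $F$.*

Theorem 1 disproves the dichotomy conjecture and shows that the growth exponents of Stanley sequences are dense in $[1,2]$. In particular, the bound $O(n^2)$ cannot be improved to $o(n^2)$, and no single $\varepsilon>0$ works in the question of Erdős et al. Theorem 2 proves the completion conjecture.

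Our generating sets are very large. We make no claim about the sequences $S(0,k)$ originally studied in [9], and we do not decide whether one Stanley sequence can have $a_n=n^{1+o(1)}$.

Section 2 builds finite blocks with controlled interactions and proves Theorem 2. Section 3 uses these blocks to interleave a suitable finite family of 3-free sets into one Stanley sequence. Section 4 constructs such a family for each exponent.

### Conventions

We write $A+B$ for a sumset and $mA=\{ma:a\in A\}$ for a dilate. Intervals consist of integers unless the context is real. A triple $(z,y,x)$ is a *progression* if $z+x=2y$. A subset of an abelian group is *3-free* if all its progressions are constant.

A pair $(A,B)$ of sets of integers *covers* $x$ if $x=2y-z$ with $z\in A$, $y\in B$ and $z\le y$. It covers $x$ *strictly* if we can take $z<y$. A set $A$ covers $x$ if $(A,A)$ does, so every set covers its own elements.

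**(F1)** A 3-free subset of $\mathbb N_0$ that covers all large integers is a Stanley sequence. Any sufficiently long initial segment generates it.

A subset $A$ of a finite abelian group $G$ is *complete* if it is 3-free and $2A-A=G$. A set $A\subset[0,n)$ is *modular modulo $n$* if it is 3-free modulo $n$ and covers some representative of every residue class. This is the notion of [7], except that we do not require $0\in A$.

**(F2)** If $A$ is modular modulo $n$ and $S$ is a Stanley sequence, then so is $A+nS$.

This is the product construction of [7, 10]. The set is clearly 3-free. Given a large $x$, choose $a\le a'$ in $A$ with $2a'-a\equiv x\pmod n$, and cover $(x-2a'+a)/n$ by $S$.

Let $C=S(0)$, the set of integers with ternary digits $0$ and $1$, and let $C_k=C\cap[0,3^k)$. Working digit by digit, $C_k$ covers $[0,3^k)$ and is modular modulo $3^k$. Using balanced ternary as well, we get
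$$2C_k-C_k=[-(3^k-1)/2,\ 3^k-1].$$

## 2. Finite blocks

If $A\subset G$ and $B\subset G'$ are complete and $f:A\to G'$ is any function, then the *sheared product* $\{(a,b+f(a)):a\in A,\ b\in B\}$ is complete. To see this, treat the first coordinate and then the second.

We call a modulus *fresh* if the construction allows it to be coprime to any prescribed integer. Products of groups with fresh moduli will be identified with cyclic groups by the Chinese remainder theorem.

**Lemma 3 (separation).** *For every $k$ there are a fresh modulus $n$ and complete sets $B_1,\dots,B_k\subset\mathbb Z/n$ such that*
$$(B_i+B_l-2B_j)\cap\{-1,0,1\}=\varnothing\qquad\text{whenever }j\notin\{i,l\}.$$
*The sets have a common size that is a power of $2$, and $0\in B_1$.*

*Proof.* Let $N=4^t$ with $t$ large, and put $m=(N-1)/3$. Let $\Pi\subset[0,m]$ consist of the integers below $N$ with base-4 digits $0$ and $1$. Then $\Pi$ is 3-free and $2\Pi-\Pi=[-m,2m]$. Hence, as in [2], $\Pi$ is complete modulo every $p$ with $2m<p\le N$.

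Choose distinct primes $p_1,p_2\le N$ of size $(1-o(1))N$. In $\mathbb Z/p_1\times\mathbb Z/p_2$, consider the complete sets
$$U=\{(a+\lfloor b/4\rfloor,\ b):a,b\in\Pi\},\qquad U'=\{(c,\ d-\lfloor c/4\rfloor):c,d\in\Pi\}.$$
Elements of $U+U+U'$ are represented by the integer vectors
$$\bigl(a+a'+c+\lfloor b/4\rfloor+\lfloor b'/4\rfloor,\ \ b+b'+d-\lfloor c/4\rfloor\bigr).$$
Let $\omega_0$ be the value of this expression when all six variables equal $\lfloor m/2\rfloor$. After subtracting $\omega_0$ and dividing by $N$, all these vectors lie within $o(1)$ of the compact set
$$Z=\bigl\{(\xi+\gamma+\eta/4,\ \eta+\zeta-\gamma/4):\ |\xi|,|\eta|\le\tfrac13,\ |\gamma|,|\zeta|\le\tfrac16\bigr\}\subset(-1,1)^2 .$$

If a point of $Z$ has first coordinate $\frac12$, then $\eta\ge0$ and $\gamma\ge\frac1{12}$. Its second coordinate then lies between $-\frac5{24}$ and $\frac12-\frac1{48}$. Since $Z=-Z$, the set $Z$ has positive distance from $(\frac12,\frac12)+\mathbb Z^2$.

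Put $\omega=\omega_0+(N/2,N/2)$. For large $t$, it follows that $U+U+U'$ misses $\omega$ and $\omega\pm(1,1)$ in $\mathbb Z/p_1\times\mathbb Z/p_2$. This group has odd order, so $V=(\omega-U')/2$ is defined and complete. The set $U+U-2V$ misses $0$ and $\pm1$.

Take $k$ such pairs $(U_j,V_j)$ with coprime moduli. Let $B_i$ be the product whose $i$th factor is $V_i$ and whose other factors are the $U_j$. Coordinate $j$ gives the required separation. A common translation arranges $0\in B_1$. ∎

**Lemma 4 (gluing).** *Let $X_1,\dots,X_r\subset\mathbb Z/M$ be disjoint sets with 3-free union. Let $X_{r+1},\dots,X_k$ be all the singletons outside $\bigcup_{i\le r}(2X_i-X_i)$. Represent these sets in $[0,M)$, and take $B_i\subset\mathbb Z/n$ from Lemma 3. Then $\bigcup_{i\le k}(X_i+MB_i)$ is complete modulo $Mn$.*

*Proof.* The sets $2X_i-X_i$ have union $\mathbb Z/M$, and $2B_i-B_i=\mathbb Z/n$. Hence every residue modulo $Mn$ is represented.

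By construction, $2X_i-X_i$ misses $X_l$ for $l\ne i$. Suppose $(z+Mb,\ y+Mb',\ x+Mb'')$ is a progression modulo $Mn$, with terms from the parts $i,j,l$. Then $z+x-2y=\kappa M$ with $|\kappa|\le1$, and $b+b''-2b'\equiv-\kappa\pmod n$.

By Lemma 3 we have $j\in\{i,l\}$, say $j=i$. Then $x\in 2X_i-X_i$ modulo $M$, so $l=i$. Thus $z=y=x$, and then $b=b'=b''$. ∎

The greedy algorithm sees only increasing progressions, so we must turn complete sets into modular ones. The next two lemmas do this.

**Lemma 5.** *There are a fresh modulus $m$, complete sets $K_0,K_1\subset\mathbb Z/m$ of a common size $2^t$, and bijections $h:K_i\to[0,2^t)$, called heights, with the following properties.*

*(a) For each $i$, every residue equals $2y-z$ for some $y,z\in K_i$ with $h(z)\le h(y)$.*

*(b) Let $K_i^-$ and $K_i^+$ be the lower and upper halves of $K_i$ by height. Then $2K_i^\sigma-K_{1-i}^\tau=\mathbb Z/m$ for both $i$ and all signs $\sigma,\tau$.*

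*Proof.* Let $H=3^k$ be large, and choose distinct primes $p_0,p_1\in[3H,3.4H]$. We start with modular sets of the kind used in [11]:
$$Q_i=Q_i^-\cup Q_i^+,\qquad Q_i^-=C_k,\qquad Q_i^+=C_k+p_i-H .$$
Since $Q_i+H\equiv C_{k+1}\pmod{p_i}$, the set $Q_i$ is 3-free modulo $p_i$. Its halves cover $[0,H)$ and $[p_i-H,p_i)$. The pair $(Q_i^-,Q_i^+)$ covers representatives of
$$[\,p_i-2H-(H-1)/2,\ p_i-H)\supset[H,\ p_i-H).$$
So $Q_i$ is modular modulo $p_i$.

For functions $f:Q_0\to\mathbb Z/p_1$ and $g:Q_1\to\mathbb Z/p_0$, put
$$K_0=\{(a,\ b+f(a))\},\qquad K_1=\{(a+g(b),\ b)\}\qquad(a\in Q_0,\ b\in Q_1).$$
Rank $K_0$ lexicographically by $(a,b)$, and $K_1$ by $(b,a)$. Then (a) holds. The halves of $K_0$ are given by $a\in Q_0^\pm$, and those of $K_1$ by $b\in Q_1^\pm$.

We choose $f$ and then $g$ uniformly at random, using the estimate
$$(1-2^{k+1}/p_i)^{2^k}\le\exp\bigl(-\tfrac12(4/3)^k\bigr)=o(9^{-k}).\tag{1}$$
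By (1) and a union bound, we can fix $f$ with $f(Q_0^\sigma)+Q_1=\mathbb Z/p_1$ for both signs $\sigma$.

Now fix signs $\sigma,\tau$, a target $(x_0,x_1)$, and $(\lambda,\mu)\in\{(2,-1),(-1,2)\}$. We must solve
$$\lambda(a,\ b+f(a))+\mu(a'+g(b'),\ b')=(x_0,x_1),\qquad a\in Q_0^\sigma,\quad b'\in Q_1^\tau .$$
For each of the $2^k$ values of $b'$, fix $a,b$ solving the second coordinate. The first coordinate can then be solved for $a'\in Q_0$ with probability $2^{k+1}/p_0$, independently for different $b'$. There are $O(9^k)$ conditions, so (1) and a union bound give (b). ∎

**Lemma 6 (ordering).** *For every $n$ there is a multiple $n'$ of $n$ such that each complete $A\subset\mathbb Z/n$ has a lift $A'$ with these properties:*

* *$A'$ is modular modulo $n'$ and reduces onto $A$ modulo $n$;*
* *$|A'|/|A|$ is a power of $2$;*
* *$2B'-A'=\mathbb Z/n'$ whenever $2B-A=\mathbb Z/n$.*

*Moreover, $A'\cap[0,n)$ may be prescribed to be any subset $F$ of $A$, represented in $[0,n)$.*

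*Proof.* Let $G$ be a product of $n$ groups from Lemma 5, indexed by $[0,n)$, with orders coprime to each other and to $n$. For $a\in[0,n)$, let $J_a\subset G$ be the product with factor $K_1$ in coordinate $a$ and $K_0$ elsewhere. The height of an element is the sum of the heights of its coordinates. Translate $J_a$, carrying the heights along, so that its unique element of height $0$ is $a\bmod|G|$.

For all $a,a'$, every element of $G$ equals $2y-z$ for some $z\in J_a$ and $y\in J_{a'}$ such that
$$h(z)<h(y),\qquad\text{or else}\qquad a=a'\text{ and }z=y.\tag{2}$$
Indeed, use Lemma 5(a) in the coordinates where the two factors agree. Where they differ, use (b) to take $z$ in the lower half and $y$ in the upper half.

Put $n_1=n|G|$, and represent $\bigcup_{a\in A}\{a\}\times J_a$ in $[0,n_1)$. This set is 3-free modulo $n_1$, and it contains each element of $F$, with height $0$. Replace each of its elements $x\notin F$ by $x+n_1(h(x)+1)$, and call the result $\tilde A$.

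Elements of smaller height are now smaller integers. By (2), $\tilde A$ therefore covers a representative of every class modulo $n_1$. Also, $2\tilde B-\tilde A=\mathbb Z/n_1$ whenever $2B-A=\mathbb Z/n$.

Finally, as in [8], put $A'=\tilde A+n_1C_j$ and $n'=3^jn_1$. For large $j$ we have $A'\subset[0,n')$. The remaining properties follow from those of $\tilde A$ and the modularity of $C_j$, by the argument for (F2). ∎

### Proof of Theorem 2

Choose $t$ so that
$$M=2^t+|2F-F|-|F|>3\max F .$$
Then $F$ is 3-free modulo $M$, and $2F-F$ injects into $\mathbb Z/M$. Apply Lemma 4 with $r=1$ and $X_1=F$. We have $\sum_i|X_i|=2^t$ and $0\in B_1$. So the resulting complete set contains $F$, and its size is a power of $2$.

Lemma 6 now gives a modular set $A_F$, modulo some $n_F$, that has size $2^\kappa$ and begins with $F$. By (F2), $A_F+n_FC$ is a Stanley sequence beginning with $F$. For $k\ge\kappa$ and $0\le i<2^k$, its terms satisfy
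$$a_{2^k}=n_F3^{k-\kappa},\qquad a_{2^k+i}=a_{2^k}+a_i,\qquad a_{2^k-1}=\max A_F+n_F\frac{3^{k-\kappa}-1}{2}.$$
Hence it is independent, with $\lambda=2\max A_F-n_F+1$. ∎

For Theorem 1 we need blocks whose interactions follow a given graph.

**Proposition 7.** *Let $\sim$ be a reflexive symmetric relation on a finite set. There are modular sets $A_i$, indexed by this set and with a common modulus $n$, such that:*

*(B1) if $i\sim j$, then $2A_j-A_i=\mathbb Z/n$;*

*(B2) if $A_i\times A_j\times A_l$ contains a progression modulo $n$, then $i\sim j$ or $l\sim j$.*

*Proof.* Take $K_0,K_1\subset[0,m)$ from Lemma 5. Apply Lemma 4 to $X_1=K_1^-$ and $X_2=K_1^+$. This gives a complete set $W$, with a fresh modulus, containing $K_1^-+mB_1$ and $K_1^++mB_2$. In the same group put
$$U=K_0+mB_1,\qquad V=K_0+mB_2 .$$
Both are complete, and $U\times V\times U$ contains no progression. By Lemma 5(b), each of $2W-U$, $2U-W$, $2W-V$ and $2V-W$ is the whole group.

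Take one such triple $(U_j,V_j,W_j)$ for each index $j$, with coprime moduli. Let $A_i$ be the product whose $j$th factor is $V_j$ if $i=j$, is $W_j$ if $i\ne j$ and $i\sim j$, and is $U_j$ otherwise.

Two related indices never receive $U_j$ and $V_j$ in the same coordinate, which gives (B1). Coordinate $j$ gives (B2). Lemma 6 makes the sets modular and preserves both properties. ∎

## 3. A realization theorem

A family $\mathcal T$ of sets *masks* a set $X\subset\mathbb Z$ if every sufficiently large $t\notin X$ is strictly covered by some pair $(A,B)\in\mathcal T^2$ with $(2B-A)\cap X=\varnothing$.

**Theorem 8.** *Let $\mathcal T$ be a finite family of 3-free subsets of $\mathbb N_0$, and let $\Delta\subset\mathbb Z$ be finite and nonempty. Suppose that:*

*(M) $\mathcal T$ masks $\Delta$ and every member of $\mathcal T$;*

*(P) every sufficiently large element of $\bigcup\mathcal T$ lies in $2(\bigcup\mathcal T)-\Delta$.*

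*Then, for some $N\ge1$, there is a Stanley sequence starting at $0$ that is the union of a finite set and finitely many sets $r+NT$ with $T\in\mathcal T$. Every $T\in\mathcal T$ occurs.*

*Proof.* We will construct finitely many sets $X_v\subset\mathbb Z$ and a reflexive symmetric relation $\sim$ on their indices, with the following properties.

* **(X1)** Each $X_v$ is 3-free.
* **(X2)** If $v\sim v'$, and $z\in X_v$, $y\in X_{v'}$, $x\in X_{v''}$ satisfy $|z+x-2y|\le1$, then $v=v'=v''$.
* **(X3)** For every large $x$ there are $v\sim v'$ such that $(X_v,X_{v'})$ covers $x-1$, $x$ and $x+1$, strictly if $v\ne v'$.

Proposition 7 will then remove all interactions between unrelated sets.

**Step 1: a template.** Let $I_0=\mathcal T\times\Delta\times\{1,2\}$, and write $T_\alpha$ and $d_\alpha$ for the first two coordinates of $\alpha\in I_0$. Assign to these indices distinct powers of ten $\rho_\alpha\ge100$, and put $\epsilon_\alpha=0$. For each ordered pair of distinct $\alpha,\beta\in I_0$, introduce a further index $\alpha*\beta$ with
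$$T_{\alpha*\beta}=\{d_\beta\},\qquad\rho_{\alpha*\beta}=2\rho_\beta-\rho_\alpha,\qquad\epsilon_{\alpha*\beta}=9 .$$
Let $I$ be the set of all indices.

The numbers $\rho_\gamma$, $\gamma\in I$, are distinct, and their only nonconstant progressions are
$$(\rho_\alpha,\ \rho_\beta,\ \rho_{\alpha*\beta})\quad\text{and their reverses.}\tag{3}$$
To see this, note that the relevant relations among powers of ten have coefficients of absolute value at most $6$. So we may argue with the formal vectors $e_\alpha$ and $2e_\beta-e_\alpha$. Each has exactly one odd coordinate, namely $\alpha$, and the two ends of a progression must share it. The midpoint of $2e_\beta-e_\alpha$ and $2e_\gamma-e_\alpha$ has three odd coordinates when $\beta\ne\gamma$. This leaves only (3).

Put
$$\Lambda=|I|^3,\qquad R=\Lambda\max_\gamma|\rho_\gamma|+9,\qquad L=100R .$$

**Step 2: placing copies of the template.** For large $M$ there is a set $V\subset[L,M-L]$, with points at least $L$ apart and labels $\lambda_v\in[1,\Lambda]$, that has the following property.

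> $(*)$ For all $w\in[-L,M+L]$ and $\lambda,\lambda'\in[1,\Lambda]$, there are distinct $v,v'\in V$ with labels $\lambda,\lambda'$ such that $2v'-v=w$, and $2v-v'$ has distance at least $L$ from $V$ modulo $M$.

To prove this, label the integers in $[0,M)$ independently and uniformly from $[0,\Lambda]$. Let $V$ consist of the points of $[L,M-L]$ with nonzero label for which all other points at distance less than $L$ have label $0$.

Fix $w,\lambda,\lambda'$. Consider the multiples $u$ of $2L$ with $M/10\le|u|\le M/8$, taking $u>0$ if $w\le M/2$ and $u<0$ otherwise. Call $u$ successful if $w+u$ has label $\lambda'$, $w+2u$ has label $\lambda$, and every other point at distance less than $L$ from $\{w+u,w+2u,w+3u\}$ has label $0$.

A success provides $v'=w+u$ and $v=w+2u$, since then $2v-v'=w+3u$. For large $M$, these events involve disjoint sets of points in $[M/20,19M/20]$. Each has probability at least $(\Lambda+1)^{-6L}$. So the probability of no success is exponentially small in $M$, and a union bound proves $(*)$.

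Define the *sites*
$$s(v,\gamma)=v+\lambda_v\rho_\gamma+\epsilon_\gamma\qquad(v\in V,\ \gamma\in I).$$
Each site lies within $R$ of its centre $v$, and different sites are at least $91$ apart. Let $P=\{0,1,3,4\}$. This set is 3-free, covers $[0,8]$, and has $2P-P=[-4,8]$. Put
$$X_v=\bigcup_{\gamma\in I}\bigl(s(v,\gamma)+P+MT_\gamma\bigr).$$

*Proof of (X1).* A progression in $X_v$ gives an equation
$$\lambda_v(\rho_\alpha+\rho_\gamma-2\rho_\beta)+(\epsilon_\alpha+\epsilon_\gamma-2\epsilon_\beta+p+p''-2p')+M(t+t''-2t')=0 .$$
The first two terms have sum of absolute value less than $M$. The first is a multiple of $100$, and the second has absolute value at most $26$. So all three terms vanish. In case (3) the second term is at least $9-8>0$, which is impossible. Hence $\alpha=\beta=\gamma$, and the progression is constant because $P$ and $T_\alpha$ are 3-free.

**Step 3: the relation.** Call a triple $(w,a,b)\in[-10,M+10]\times I_0\times I_0$ *admissible* if
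$$(2T_b-T_a)\cap T_\gamma=\varnothing\quad\text{for every site }s(v,\gamma)\text{ within distance }9\text{ of }w .$$
Fix an admissible triple. For $\lambda,\lambda'\in[1,\Lambda]$ and $\alpha,\beta\in I$, put
$$w(\alpha,\beta)=w+2\lambda'(\rho_\beta-\rho_b)-\lambda(\rho_\alpha-\rho_a)+2\epsilon_\beta-\epsilon_\alpha .$$
We claim that $\lambda,\lambda'$ can be chosen so that
$$w(\alpha,\beta)\text{ has distance more than }9\text{ from every site whenever }(\alpha,\beta)\ne(a,b).\tag{4}$$

Since $|w(\alpha,\beta)-w|\le6R$, only the sites of at most one centre matter. Fix such a site and a pair $(\alpha,\beta)\ne(a,b)$. Failure of (4) determines the value of $2\lambda'(\rho_\beta-\rho_b)-\lambda(\rho_\alpha-\rho_a)$, because this value is a multiple of $100$. The expression is a nonzero linear form in $(\lambda,\lambda')$, so at most $\Lambda$ choices are excluded. In total fewer than $|I|^3\Lambda=\Lambda^2$ choices are excluded, which proves the claim.

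Apply $(*)$ with these labels and with $w-2\lambda'\rho_b+\lambda\rho_a$ in place of $w$. The resulting centres satisfy
$$2s(v',\beta)-s(v,\alpha)=w(\alpha,\beta)\qquad(\alpha,\beta\in I).$$
Choose one such pair $(v,v')$ for each admissible triple. Let $\sim$ consist of the chosen pairs, their reverses, and the diagonal.

*Proof of (X2).* Suppose $z\in X_v$, $y\in X_{v'}$, $x\in X_{v''}$ and $|z+x-2y|\le1$. Then $2v'-v$ is within $4R+9<L$ of $v''$ modulo $M$. If $v=v'$, this forces $v''=v$. If $(v,v')$ is the reverse of a chosen pair, it contradicts $(*)$.

Suppose instead that $(v,v')$ was chosen for $(w,a,b)$. Let $z,y,x$ come from $t\in T_\alpha$, $t'\in T_\beta$, $t''\in T_\gamma$. Then
$$|s(v'',\gamma)-w(\alpha,\beta)+M(t+t''-2t')|\le9 .$$
Sites lie in $[L/2,M-L/2]$, while $w(\alpha,\beta)\in[-L/4,M+L/4]$. Hence $t''=2t'-t$ and $|s(v'',\gamma)-w(\alpha,\beta)|\le9$. By (4), $(\alpha,\beta)=(a,b)$, so $w(\alpha,\beta)=w$. But then $t''\in(2T_b-T_a)\cap T_\gamma$ contradicts admissibility.

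*Proof of (X3).* Write $x=g+Mt$ with $0\le g<M$ and $t$ large. If $(w,a,b)$ is admissible and $(T_a,T_b)$ strictly covers $t$, then the corresponding pair $(X_v,X_{v'})$ strictly covers $w+Mt+[-4,8]$. This suffices whenever $g-w\in[-3,7]$. There are three cases.

1. *No site $s$ has $g-s\in[-3,7]$.* Since sites are at least $91$ apart, some $w\in\{g-7,g,g+3\}$ has distance more than $9$ from every site. As $\mathcal T$ masks $\Delta$, some pair $(T_a,T_b)$ strictly covers $t$. The triple $(w,a,b)$ is admissible.

2. *A site $s=s(v,\gamma)$ has $g-s\in[-3,7]$, and $t\notin T_\gamma$.* Either $T_\gamma\in\mathcal T$ or $T_\gamma\subset\Delta$. By (M), some pair $(T_a,T_b)$ strictly covers $t$ and has $(2T_b-T_a)\cap T_\gamma=\varnothing$. The triple $(s,a,b)$ is admissible.

3. *A site $s=s(v,\gamma)$ has $g-s\in[-3,7]$, and $t\in T_\gamma$.* Since $t$ is large, $\gamma\in I_0$. By (P), $t=2t'-d_\beta$ for some $\beta\in I_0$ and $t'\in T_\beta$. The factor $\{1,2\}$ in $I_0$ lets us take $\beta\ne\gamma$. The pair
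$$\bigl(s(v,\gamma*\beta)+P+Md_\beta,\ \ s(v,\beta)+P+Mt'\bigr)$$
covers $s+Mt+[-13,-1]$. The set $s+P+Mt$ covers $s+Mt+[0,8]$. So $X_v$ covers $x-1$, $x$ and $x+1$.

**Step 4: assembly.** Apply Proposition 7 to $\sim$, obtaining sets $A_v\subset[0,n)$. Put
$$S=\bigcup_{v\in V}(A_v+nX_v).$$

Consider a progression $(a+nz,\ a'+ny,\ a''+nx)$ in $S$, with terms from the parts $v,v',v''$. Then $(a,a',a'')$ is a progression modulo $n$, and $|z+x-2y|\le1$. By (B2), after reversing the progression if necessary, $v\sim v'$. By (X2), $v=v'=v''$. Hence $a=a'=a''$, and (X1) gives $z=y=x$. So $S$ is 3-free.

Now consider an integer $u+nx$ with $0\le u<n$ and $x$ large. Take $v\sim v'$ from (X3). By (B1), there are $a\in A_v$ and $a'\in A_{v'}$ with $2a'-a=u+\kappa n$, where necessarily $|\kappa|\le1$. If $v=v'$, modularity lets us take $a\le a'$.

By (X3), $x-\kappa=2y-z$ with $z\in X_v$, $y\in X_{v'}$ and $z\le y$, where $z<y$ if $v\ne v'$. In either case $a+nz\le a'+ny$, and
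$$2(a'+ny)-(a+nz)=u+nx .$$
Thus $S$ covers all large integers. By (F1), $S-\min S$ is a Stanley sequence. It has the required form with $N=nM$. ∎

## 4. A family for each exponent

Fix the rational number $\delta=1/\nu\in[\frac12,1)$. We build a family satisfying (M) and (P) from two 3-free digit sets that tile. The model is the Moser–de Bruijn decomposition of an integer into base-4 digits from $\{0,1\}$ and $\{0,2\}$.

### 4.1. Two 3-free sets that tile

**Lemma 9.** *For every $\varepsilon>0$ and all large $N$, there is a 3-free set of representatives of $\mathbb Z/N$ that contains $0$ and lies in $[0,N^{1+\varepsilon}]$.*

*Proof.* We use Behrend's sphere argument [1]. Fix an integer $d>4/\varepsilon$ and put $b=\lceil N^{1/d}\rceil$. Write each $a\in[0,N)$ with $d$ digits in base $2b$. Colour $a$ by the sum of the squares of its digits, together with the set of positions where its digit is at least $b$. There are $K=O_d(N^{2/d})$ colours.

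In a monochromatic progression $(a,a',a'')$, each digit combination $a_i+a_i''-2a_i'$ has absolute value less than $2b$, so all of them vanish. The digit vectors then form a progression on a sphere, so they coincide.

Number the colours by the first $K$ elements of $C$, which are at most $K^2$. Write $\chi(a)$ for the number of the colour of $a$, and arrange that $\chi(0)=0$. Take the set $\{a+2N\chi(a):0\le a<N\}$. Since $|a+a''-2a'|<2N$, a progression in this set gives progressions in both $a$ and $\chi(a)$. It is therefore monochromatic, and hence constant. The elements have size $O_d(N^{1+4/d})$. ∎

Choose a large $s$ such that $m=\delta s$ is an integer, and put $q=2^s\ge1000$. By Lemma 9, there are 3-free sets $D,E'\subset[0,q/2)$, both containing $0$, that are sets of representatives modulo $2^m$ and $2^{s-m}$ respectively. Put $E=2^mE'$. Every residue modulo $q$ is uniquely of the form $d+e$ with $d\in D$ and $e\in E$.

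For $U\in\{D,E\}$, put
$$U_k=U+qU+\dots+q^{k-1}U,\qquad U_k^*=U_k\setminus\{0\},\qquad O_k=\{0\},$$
where $U_0=\{0\}$. We have $U\subset[0,q^2/2)$ and $U_k\subset[0,q^{k+1})$. The elements of $U$ are distinct modulo $q$, so these digit expansions are unique. Therefore
$$|D_k|=q^{\delta k},\qquad|E_k|=q^{(1-\delta)k}\le q^{\delta k}.\tag{5}$$
Both sets are 3-free, because adding two digits from $D$, or two from $E'$, produces no carry. Solving for the digits from the lowest upward gives the tiling property:

**(T)** Every residue modulo $q^k$ is uniquely of the form $u+v$ with $u\in D_k$ and $v\in E_k$.

### 4.2. The sets

For $Y\in\{D^*,E^*,O\}$, $\sigma=\pm1$ and integers $j,e,c$, define
$$\Gamma(Y,\sigma,j,e,c)=\bigcup_{k\ge0}\bigl(c+2^j(eq^k+\sigma Y_k)\bigr).$$
The $k$th set in the union is its *level $k$*. We call $\Gamma(Y,\sigma,j,e,c)$

* *standard* if $1\le j\le s$, $\ q^5\le e\le2q^6$ and $|c|\le3q^2$;
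* *auxiliary* if $0\le j\le s$, $\ q^3\le e\le2q^6$ and $|c|\le2q^2$.

There are finitely many sets of either kind. In estimates, $\xi\pm\eta$ denotes a number within $\eta$ of $\xi$. For large $k$, every element of level $k$ of any of these sets equals
$$(1\pm10^{-5})\,2^jeq^k.\tag{6}$$

Each standard set becomes 3-free after deleting finitely many elements. Indeed, in a progression $z<y<x$ of large elements we have $y>x/2$. By (6), $y$ and $x$ lie in the same level. Then so does $z=2y-x$, and each level is 3-free.

**Lemma 10.** *Every auxiliary set is the union of a finite set and finitely many standard sets.*

*Proof.* Splitting off the highest or the lowest digit gives
$$U_{k+1}^*=\bigcup_{d\in U}(dq^k+U_k^*)\ \cup\bigcup_{d\in U\setminus\{0\}}(dq^k+O_k),$$
$$U_{k+1}^*=\bigcup_{d\in U}(d+qU_k^*)\ \cup\bigcup_{d\in U\setminus\{0\}}(d+qO_k).$$
The corresponding identities for $O$ are $O_{k+1}=O_k=qO_k$.

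Apart from level $0$, the first identity splits a set with parameter $e$ into sets with parameters $qe+\sigma d$. If $q^3\le e<q^5$, these lie in $[2e,2q^6]$. Repeating this brings $e$ into the standard range. If $j=0$, the second identity then replaces $j$ by $s$ and $c$ by $c+\sigma d$, leaving $e$ unchanged. ∎

The next lemma supplies the masks. The tiling property controls pairs from matching levels, and size estimates control all other pairs.

**Lemma 11.** *Let $X$ be standard. For every sufficiently large $x$ there are standard sets $A,B$ such that:*

*(i) $x=2y-z$ for some $z\in A$ and $y\in B$ with $x/2\le z<y$;*

*(ii) every integer has only finitely many representations $2y-z$ with $(z,y)\in A\times B$;*

*(iii) if $x\notin X$, then only finitely many $(z,y)\in A\times B$ have $2y-z\in X$.*

*Proof.* By Lemma 10 it suffices to find auxiliary sets $A,B$, since (ii) and (iii) pass to subsets.

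Let $X=\Gamma(Y,\sigma,j,e,c)$. Name the two digit sets $D,E$ as $U,V$ in such a way that $Y\in\{U^*,O\}$. Choose $k$ so that the real number $\theta=x/(2^jq^k)$ satisfies
$$1.1\,e/q<\theta\le1.1\,e.\tag{7}$$
In particular $\theta>q^4$. Choose $\gamma\in\{1.6,\,1.8\}$ with
$$|\gamma-e/\theta|\ge0.1.\tag{8}$$

*Construction.* Write $x=c+r+2^jx'$ with $0\le r<2^j$. By (T), there are $d\in U$, $u\in U_k$ and $v\in V_{k+1}$ with
$$\sigma(x'-eq^k)\equiv dq^k+u+v\pmod{q^{k+1}} .$$
Thus, for some integer $g$,
$$x'=gq^k+\sigma(u+v),\qquad\sigma(g-e)\equiv d\pmod q,\qquad|g-\theta|\le3q^2 .$$
Choose $Y'\in\{U^*,O\}$ with $u\in Y'_k$, and $Y''\in\{V^*,O\}$ with $v\in Y''_{k+1}$. Put
$$b=\lfloor\gamma\theta/q\rfloor,\qquad a=qb-g,\qquad c_B=\lceil(c+r)/2\rceil,\qquad c_A=2c_B-c-r,$$
$$A=\Gamma(Y',-\sigma,j,a,c_A),\qquad B=\Gamma(Y'',\sigma,j-1,b,c_B).$$
We have $qb=(\gamma\pm10^{-5})\theta$ and $a=(\gamma-1\pm10^{-5})\theta$, so $q^3\le a,b\le e$. Also $c_A\in\{0,1\}$ and $|c_B|\le2q^2$. Hence $A$ and $B$ are auxiliary.

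As $z$ ranges over level $i$ of $A$ and $y$ over level $i+1$ of $B$, the values of $2y-z$ are exactly
$$c+r+2^j\bigl(gq^i+\sigma(u'+v')\bigr),\qquad u'\in Y'_i,\quad v'\in Y''_{i+1}.\tag{9}$$
Put $\mu_i=2^j\theta q^i$, so that $\mu_k=x$. For large $i$, uniformly in $x$, these $z$ and $y$ satisfy
$$z=(\gamma-1\pm0.001)\mu_i,\qquad2y=(\gamma\pm0.001)\mu_i .\tag{10}$$
Taking $i=k$, $u'=u$ and $v'=v$ proves (i).

*Size estimates.* Now let $z$ lie in level $i'$ of $A$ and $y$ in level $i+1$ of $B$. Discarding finitely many pairs, we may assume that $\max(i,i')$ is large. By (10) and $q\ge1000$:

* if $i'>i$, then $2y-z\le-\mu_{i'}/2$;
* if $i'<i$, then $2y-z=(\gamma\pm0.01)\mu_i$;
* if $i'=i$, then $2y-z=(1\pm0.01)\mu_i$.

This proves (ii).

Suppose that $2y-z\in X$. The first case is impossible, since $X$ is bounded below. By (6) and (7), the levels of $X$ below $i$ lie below $0.95\mu_i$, and those above $i$ lie above $2\mu_i$. So $2y-z$ lies in level $i$ of $X$, and equals $(1\pm10^{-5})(e/\theta)\mu_i$. Now (8) excludes the second case. Hence $i'=i$.

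*Matching levels.* The value (9) therefore equals $c+2^j(eq^i+\sigma u'')$ for some $u''\in Y_i$. This forces $r=0$ and
$$\sigma(g-e)q^i+u'+v'=u''.\tag{11}$$
Modulo $q^{i+1}$, this reads $(dq^i+u')+v'\equiv u''+0$. By (T) and uniqueness of digits, $v'=0$, $d=0$ and $u'=u''$. Then (11) gives $g=e$.

Since $0=v'\in Y''_{i+1}$, we have $Y''=O$, and so $v=0$. Since $u'\in Y'_i\cap Y_i$, we have $Y'=Y$, and so $u\in Y_k$. Therefore $x=c+2^j(eq^k+\sigma u)\in X$. This proves (iii). ∎

### 4.3. Proof of Theorem 1

Let $\Delta=[-3q^2,3q^2]$ and
$$\mathcal T=\{X\cap[N_0,\infty):X\text{ standard}\}.$$
There are finitely many standard sets, so we can choose $N_0\ge0$ with the following two properties.

* Every member of $\mathcal T$ is 3-free.
* Suppose $A,B$ are standard, $X$ is standard or equals $\Delta$, and only finitely many $(z,y)\in A\times B$ have $2y-z\in X$. Then all these pairs have $z,y<N_0$.

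By parts (i) and (iii) of Lemma 11, $\mathcal T$ masks each of its members. By parts (i) and (ii), it masks $\Delta$. So (M) holds.

Every element of a standard set $\Gamma(Y,\sigma,j,e,c)$ has the form $2y+c$, with $y$ in the auxiliary set $\Gamma(Y,\sigma,j-1,e,0)$. If the element is large, Lemma 10 gives $y\in\bigcup\mathcal T$. Since $-c\in\Delta$, condition (P) holds.

By (5) and (6), every member of $\mathcal T$ has $O(x^\delta)$ elements up to $x$, and those with $Y=D^*$ have $\Theta(x^\delta)$. Theorem 8 therefore gives a Stanley sequence $S$, starting at $0$, with
$$|S\cap[0,x]|=\Theta(x^\delta).$$

Finally, take the modular set $A_F$ modulo $n_F$ from the proof of Theorem 2. By (F2), $A_F+n_FS$ is a Stanley sequence. It begins with $F$, and its counting function is again $\Theta(x^\delta)$. Hence its terms satisfy $a_n=\Theta(n^{1/\delta})=\Theta(n^\nu)$. ∎
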